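# A strong form of Ross's conjecture and an index solution of two-site moving-target search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross conjectured that the search for a Markovian target on two sites has an optimal threshold policy, and Li completed the proof in 2026. We prove three stronger results. First, the difference between the two action costs is strictly decreasing in the belief, at an explicit rate, for all parameter values and every discount factor. The threshold is therefore unique. Second, the threshold is determined by an explicit, continuous, strictly increasing index that does not depend on the search costs. Third, threshold policies remain optimal for large classes of time-varying motions, costs and deadlines. As a corollary, the two-state restless bandit with one-sided sensing errors is Whittle indexable for every discount factor. Two counterexamples show that the threshold property fails for unrestricted time-varying motion and for three sites.

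## 1. Introduction

### 1.1 The model

A target moves between sites 1 and 2 with transition matrix
$$P=\begin{pmatrix}a&1-a\\1-b&b\end{pmatrix},\qquad a,b\in[0,1],\qquad \Delta=\det P=a+b-1 .$$
In each period one site is searched, and the target moves if it is not found. A search of site $i$ costs $C_i$ and overlooks a target that is there with probability $\alpha_i\in[0,1]$. Put $\beta_i=1-\alpha_i$ and $C_{\min}=\min(C_1,C_2)$. We minimise the expected cost until detection, with discount factor $\gamma\in(0,1]$. We assume
$$C_1,C_2>0,\quad\text{and either }\ \alpha_1,\alpha_2<1,\ \text{ or }\ \gamma<1\text{ and }\alpha_1\alpha_2<1. \tag{H}$$
Ross's problem is the case $\gamma=1$.

The state is a row vector $x=(x_1,x_2)\ge0$, where $x_j$ is the discounted probability that the target is undetected and at site $j$. Its *mass* is $|x|=x_1+x_2$ and its *belief* is $x_1/|x|$. Put
$$S_1=\operatorname{diag}(\alpha_1,1),\qquad S_2=\operatorname{diag}(1,\alpha_2),\qquad A_i=\gamma S_iP .$$
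The optimal cost $V$ is homogeneous of degree one and satisfies
$$V=\min(Q_1,Q_2),\qquad Q_i(x)=C_i|x|+V(xA_i).$$
Let $D=Q_1-Q_2$. We write $\rho(p)=(p,1-p)$ and abbreviate $D(\rho(p))$ to $D(p)$, and likewise for other functions.

### 1.2 Previous results

Pollock [Po] introduced the model and solved special cases. Schweitzer [Sc] gave a recursive procedure for the threshold in Pollock's minimum-search problem. Ross [Ro, §III.5] conjectured that it is always optimal to search site 1 when the belief is above some threshold and site 2 when it is below. Weber [We] proved a continuous-time analogue. MacPhee and Jordan [MJ, Jo] proved the conjecture for $\Delta\le0$ and for part of the range $\Delta>0$.

The best result known to me is the following.

> **Li [Li, Theorem 1.1].** If $\gamma=1$, $\alpha_1,\alpha_2<1$ and $C_1,C_2>0$, then some optimal policy is a threshold policy.

Li also treats $\alpha_i=1$ when the value is finite, and finite horizons when $\Delta>0$.

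For $\Delta>0$, Li's argument shows that there is no pair $p<p'$ with $D(p)<0<D(p')$. It does not show that $D$ is monotone or that its zero is unique (see [Li, §9.5]), and it does not locate the threshold. For $\Delta<0$ and generic interior parameters, the construction of [MJ], as presented in [Li, Appendix A], does show that $D$ decreases, without stating a rate. Li's results concern undiscounted costs and a fixed transition matrix.

### 1.3 New results

**Theorem 1 (strong form of Ross's conjecture).** *Assume (H), and put $\Delta^-=\max(-\Delta,0)$. For all $0\le p<p'\le1$,*
$$D(p)-D(p')\ge\kappa\,(p'-p),\qquad 
\kappa=\gamma C_{\min}\Big(\beta_1+\beta_2-\gamma^2\Delta^-\max(\alpha_1\beta_2,\alpha_2\beta_1)\Big)>0 .$$
*Hence the two actions tie at no more than one belief. Apart from that tie, all optimal policies follow the same threshold rule.*

The constant $\kappa$ is attained when $a=b=1$, $C_1=C_2$ and $\alpha_1,\alpha_2<1$ (see the end of Section 5).

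To locate the threshold, fix $z\in(0,1)$. The *$z$-rule* searches site 1 if the belief is at least $z$, and site 2 otherwise. Starting from $x^{(0)}=x$, it generates sites $i_n$ and states $x^{(n+1)}=x^{(n)}A_{i_n}$. Let
$$U_j^z(x)=\sum_{n\ge0:\ i_n=j}|x^{(n)}|$$
be its expected discounted number of searches of site $j$. This series runs along one deterministic orbit and does not involve the costs. It converges geometrically, because
$$|x^{(n)}|\le\theta^n|x|,\qquad \theta=\gamma\big(1-\min\{\beta_1z,\beta_2(1-z)\}\big)<1. \tag{1}$$
Define the *index*
$$I(z)=\frac{1+U_2^z(\rho(z)A_2)-U_2^z(\rho(z)A_1)}{1+U_1^z(\rho(z)A_1)-U_1^z(\rho(z)A_2)} . \tag{2}$$

**Theorem 2 (index solution).** *Assume (H). The denominator in (2) never vanishes, and $I$ is positive, continuous and strictly increasing on $(0,1)$. For every $p\in(0,1)$,*
$$\operatorname{sign}D(p)=\operatorname{sign}\big(C_1/C_2-I(p)\big).$$
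*Thus searching site 1 is optimal if and only if $I(p)\ge C_1/C_2$.*

For a motionless target and $\gamma=1$, formula (2) gives $I(p)=\beta_1p/(\beta_2(1-p))$. This is Blackwell's classical rule (see [Ma]), which Theorem 2 extends to every two-site motion.

In the *general model*, searching site $i$ at time $t$ costs $C_{i,t}\ge0$ and changes $x$ to $xS_iM_t$. Here $M_t$ is any nonnegative matrix with row sums at most 1, and lost mass means that the search is called off. This covers discounting, finite horizons, random deadlines and site-dependent termination. Write $V_t$ and $D_t$ for the value and the action difference at time $t$. Let $r_t$ be the second row sum of $M_t$.

**Theorem 3 (time-varying motion and costs).** *In the general model, let $\alpha_1,\alpha_2\in[0,1]$ and assume that all $V_t$ are finite. Suppose that $\delta_t=C_{1,t}-C_{2,t}$ is nonnegative and nonincreasing in $t$. Suppose also that*

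- *(a) $\det M_t\ge0$ for every $t$, or*
- *(b) $\alpha_1\ge\alpha_2$.*

*Then the following hold.*

*(i) For all $x\ge0$ and $s\ge0$,*
$$D_t(x_1,x_2+s)\ge D_t(x_1,x_2)+s\,r_t\beta_2C_{1,t+1}.$$
*Consequently a threshold rule is optimal at every time. There is at most one tie at time $t$ if $r_t\beta_2C_{1,t+1}>0$.*

*(ii) If (a) holds and each $M_t$ has equal row sums, then for $p<p'$,*
$$D_t(p)-D_t(p')\ge r_t(\beta_1+\beta_2)C_{2,t+1}\,(p'-p).$$

For constant costs, the condition on $\delta_t$ is only a choice of labels. So Ross's conjecture holds for every sequence of transition matrices with nonnegative determinants. If $(C_1-C_2)(\alpha_1-\alpha_2)\ge0$, and in particular if the costs are equal, it holds for every sequence of transition matrices.

The theorem also covers Pollock's second criterion, maximising the probability of detection in $N$ looks, for arbitrary time-varying motion. To see this, take both costs equal to 1 at time $N+1$ and equal to 0 at all other times.

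Theorems 1 and 2 also settle a question about restless bandits. Consider an arm whose hidden state, good (1) or bad (2), evolves by $P$. Activating it in the good state produces an observed success, worth 1, with probability $\beta\in(0,1]$. Nothing else is observed. The arm is *indexable* [Wh] if the set of beliefs at which passivity is optimal increases from $\varnothing$ to $[0,1]$ as the charge $\lambda$ for activation increases.

**Corollary 4.** *For every $P$, every $\beta\in(0,1]$ and every discount factor $\gamma\in(0,1)$, this arm has an optimal threshold policy for each $\lambda$ and is indexable. Its Whittle index is continuous and strictly increasing on $(0,1)$.*

Indexability for $\beta=1$ was proved by Liu and Zhao [LZ]. For $\beta<1$, Liu, Weber and Zhang [LWZ] obtained threshold optimality and indexability under restrictions on the discount factor, such as $\gamma\le\min\{1/2,\,1/((2+\beta)\Delta)\}$ when $\Delta>0$. Niño-Mora [N2] gave numerical evidence that these restrictions are unnecessary and left the proof open.

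**Proposition 5 (limits).** *(i) Without (a) or (b), threshold optimality can fail in the general model, even with constant costs and stochastic $M_t$.*

*(ii) With three sites, fixed motion and perfect detection, site 1 can be the unique optimal search at some belief and cease to be optimal when probability is shifted proportionally onto site 1.*

### 1.4 Method

Concavity says that the gradient of $V$ is monotone in the odds $x_1/x_2$. Our main tool is a reverse inequality, (4) below. It limits how much the gradient can change when the odds change by a factor of at most $1/(\alpha_1\alpha_2)$, and it is preserved by the Bellman recursion.

The role of this factor comes from [Li, Lemma 5.2]. Section 4 uses the two-step slope comparison idea of [MJ] and [Li, Lemma A.2]. The ratio (2) is a marginal productivity index in the sense of Niño-Mora [N1]. Counting itineraries, as in Lemma 8, is in the spirit of Dance and Silander [DS]. A reduction of a channel problem to a search problem appears in [JK]. The proofs below are self-contained and do not use Li's theorem.

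## 2. Preliminaries

The only nonterminal observation is "not found". A deterministic policy from time $t$ is therefore an infinite word $w=w_tw_{t+1}\cdots$ in $\{1,2\}$, and a randomised policy is a mixture of words. With $\mathbf 1=(1,1)^{\mathsf T}$ and $0\cdot\infty=0$, the cost of $w$ from state $x$ is $xJ_t(w)$, where
$$J_t(w)=\sum_{s\ge t}C_{w_s,s}\,(S_{w_t}M_t)\cdots(S_{w_{s-1}}M_{s-1})\mathbf 1 .$$
Thus $V_t(x)=\inf_w xJ_t(w)$. Splitting off the first letter gives
$$V_t=\min_iQ_{i,t},\qquad Q_{i,t}(x)=C_{i,t}|x|+W_t(xS_i),\qquad W_t(x)=V_{t+1}(xM_t).$$
Let $V^N_t$ be the value when all costs after time $N$ are set to zero. It is a minimum of finitely many linear functions whose coefficients are polynomials in the data.

**Lemma 6.**

1. *The infimum defining $V_t$ is attained, and $V_t^N\uparrow V_t$.*
2. *If the values are finite, a word is optimal if and only if it chooses a minimising action at every step with nonzero mass.*
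3. *Under (H), the mass along an optimal word tends to zero, and $V$ and $D$ are jointly continuous in the state and the parameters.*

*Proof.* (1) Consider the words whose cost up to time $N$ is at most $\lim_n V_t^n(x)$. These form a decreasing sequence of nonempty compact sets in the product topology. A word in their intersection costs at most $\lim_nV_t^n(x)\le V_t(x)$.

(2) If a word always minimises, iterating the recursion shows that every partial cost is at most $V_t(x)$. If a word of finite cost fails to minimise at some step, replacing its tail by an optimal word lowers its cost.

(3) We follow [Li, Lemma 6.1]. Searching the likelier site multiplies the mass by at most $\gamma(1-\frac12\min_i\beta_i)<1$. Hence $V(x)\le K|x|$, with $K$ locally uniform in the parameters.

Along a word that is optimal for either the full problem or the $n$-step problem, the mass after $n$ steps is therefore at most $K|x|/(nC_{\min})$. Continuing an optimal $n$-step word optimally gives $0\le V(x)-V_1^n(x)\le K^2|x|/(nC_{\min})$. So $V$ is a locally uniform limit of continuous functions. ∎

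For $x$ with positive entries, write $o(x)=x_1/x_2$ for its odds. The next lemma is the two-dimensional case of Birkhoff's nonexpansion property [Bi].

**Lemma 7.** *Let $M$ be nonnegative and invertible, and suppose $o(y)/o(x)=\omega>1$. Then $o(yM)/o(xM)$ lies in $(1,\omega]$ if $\det M>0$, and in $[1/\omega,1)$ if $\det M<0$.*

*Proof.* Scale so that $x_2=y_2$. Then $x\le y\le\omega x$, so $xM\le yM\le\omega xM$, and the new ratio lies in $[1/\omega,\omega]$. Applying $M$ multiplies $y_1x_2-y_2x_1$ by $\det M$, which determines the side of 1. ∎

## 3. Proof of Theorem 3

### 3.1 Reductions

By Lemma 6(1), it suffices to prove the two displayed inequalities when the costs vanish after some time $N$. This truncation preserves the hypotheses.

Both sides are then continuous in the data. Replace $\alpha_i$ by $(1-2\varepsilon)\alpha_i+\varepsilon$ and $M_t$ by $(1-\varepsilon)M_t+\varepsilon\,\mathrm{Id}$, for small $\varepsilon>0$. This preserves (a), (b) and equality of row sums. So we may assume that $0<\alpha_i<1$ and that $M_1,\dots,M_N$ are invertible.

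We work in the open quadrant. The functions $V_t,W_t,Q_{i,t}$ are concave, homogeneous and piecewise linear, with finitely many kink rays. Every statement about gradients below is asserted for points outside some finite set of rays. Such statements can be pulled back through $S_i$ and $M_t$, since these matrices are invertible.

Gradients depend only on the odds. By concavity,
$$\partial_1V_t,\ \partial_1W_t\ \text{ are nonincreasing in the odds;}\qquad \partial_2V_t,\ \partial_2W_t\ \text{ are nondecreasing.} \tag{3}$$
Also $\nabla V_t\ge C_{2,t}\mathbf 1$, because each gradient is a cost vector $J_t(w)$.

Put $L=1/(\alpha_1\alpha_2)$, and fix one of the cases (a), (b) that holds. Call an ordered pair $(x,y)$ *linked* if
$$1\le \frac{o(y)}{o(x)}\le L\quad\text{in case (a)},\qquad\qquad \frac1L\le \frac{o(y)}{o(x)}\le L\quad\text{in case (b)}.$$
By Lemma 7, applying the same matrix $S_i$ or $M_t$ to both vectors preserves linkage. The pair $(xS_1,xS_2)$ is always linked, since its odds ratio is exactly $L$.

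### 3.2 Proof of (i)

Define
$$e_t=C_{2,t}-\alpha_2C_{1,t}=\beta_2C_{2,t}-\alpha_2\delta_t=\beta_2C_{1,t}-\delta_t .$$
We prove by backward induction that
$$\nabla V_t(x)-\alpha_2\nabla V_t(y)\ \ge\ e_t\mathbf 1\qquad\text{for linked }(x,y). \tag{4}$$
At $t=N+1$ both sides vanish. Assume (4) at time $t+1$. Write $f=\nabla V_t$, $g=\nabla W_t$ and $h=\nabla V_{t+1}$, as column vectors, and drop the subscript $t$ from $C_{i,t}$ and $\delta_t$.

**Movement.** We have $g(x)=M_th(xM_t)$. Since $e_{t+1}\ge-\alpha_2\delta_{t+1}\ge-\alpha_2\delta$, every linked pair satisfies
$$g(x)-\alpha_2g(y)\ \ge\ e_{t+1}M_t\mathbf 1\ \ge\ -\alpha_2\delta\,\mathbf 1. \tag{5}$$

**Comparing the actions.** Apply (5) to $(xS_1,xS_2)$:
$$\partial_2D_t(x)=\delta+g_2(xS_1)-\alpha_2g_2(xS_2)\ \ge\ \delta+r_te_{t+1}\ \ge\ r_t\beta_2C_{1,t+1}.$$
Integrating gives the inequality in (i) at time $t$. In particular, the minimising rule "search site 1 if and only if $D_t<0$" is monotone in the odds. If this rule chooses $i$ at $x$, then
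$$f(x)=C_i\mathbf 1+S_i\,g(xS_i). \tag{6}$$

**Same action.** Suppose the rule chooses $i$ at both points of a linked pair. By (5) and (6),
$$f(x)-\alpha_2f(y)\ \ge\ \beta_2C_i\mathbf 1-\alpha_2\delta S_i\mathbf 1\ \ge\ (\beta_2C_2-\alpha_2\delta)\mathbf 1=e_t\mathbf 1 .$$

**Different actions.** Call the two points $x^-$ and $x^+$, with $o(x^-)<o(x^+)$. The rule chooses 2 at $x^-$ and 1 at $x^+$. Because the pair is linked, these searches reverse the order:
$$o(x^+S_1)=\alpha_1o(x^+)\le o(x^-)/\alpha_2=o(x^-S_2).$$
By (3), $g_2(x^-S_2)\ge g_2(x^+S_1)$ and $g_1(x^+S_1)\ge g_1(x^-S_2)$. Substituting in (6) gives
$$f_2(x^-)-\alpha_2f_2(x^+)\ge C_2-\alpha_2C_1,\qquad f_1(x^+)-\alpha_1f_1(x^-)\ge C_1-\alpha_1C_2. \tag{7}$$
Also, by (3) and $f\ge C_2\mathbf 1$, both $f_1(x^-)-\alpha_2f_1(x^+)$ and $f_2(x^+)-\alpha_2f_2(x^-)$ are at least $\beta_2C_2\ge e_t$.

This proves (4) for the pair $(x^-,x^+)$, which is all that case (a) requires. In case (b), it remains to check the first component for $(x^+,x^-)$. Since $\alpha_1\ge\alpha_2$, (7) gives
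$$f_1(x^+)-\alpha_2f_1(x^-)\ \ge\ C_1-\alpha_1C_2+(\alpha_1-\alpha_2)C_2=C_1-\alpha_2C_2\ \ge\ e_t .$$
This completes the induction and proves the inequality in (i).

Returning to the original model, that inequality shows that $D_t(p)/p=D_t(1,(1-p)/p)$ is nonincreasing on $(0,1]$ and that $D_t(0,1)\ge0$. Both statements are strict if $r_t\beta_2C_{1,t+1}>0$. With Lemma 6(2), this gives the threshold assertions.

### 3.3 Proof of (ii)

Keep the reductions and notation of case (a), and put $B=\beta_1+\beta_2$. For a linked pair $(x,y)$ and a gradient $f$, define
$$E_1[f]=f_1(y)-\alpha_1f_1(x),\qquad E_2[f]=f_2(x)-\alpha_2f_2(y),\qquad E=E_1+E_2 .$$
We prove by backward induction that, on linked pairs,
$$E_1[\nabla V_t]\ge0,\qquad E[\nabla V_t]\ge BC_{2,t}. \tag{8}$$
This is trivial at $t=N+1$. Assume it at time $t+1$.

**Movement.** Write $M_t=r_tP$, where $P$ is stochastic with parameters $a,b$ and determinant $\Delta>0$. Put $x'=xM_t$ and $y'=yM_t$. Evaluating $E_1[h]$ and $E[h]$ at $(x',y')$, direct expansion gives
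$$E_1[g]/r_t=aE_1[h]+(1-a)\big(h_2(y')-\alpha_1h_2(x')\big),$$
$$E[g]/r_t=\Delta E[h]+(1-a)\big(\beta_1h_2(x')+\beta_2h_2(y')\big)+(1-b)\big(\beta_1h_1(x')+\beta_2h_1(y')\big).$$
Use (3), the bound $h\ge C_{2,t+1}\mathbf 1$, and $\Delta+(1-a)+(1-b)=1$. We obtain
$$E_1[g]\ge0,\qquad E[g]\ge r_tBC_{2,t+1}. \tag{9}$$

**Comparing the actions.** The derivative $dD_t/dp=\partial_1D_t-\partial_2D_t$ equals $-E[g]$ evaluated at $(\rho(p)S_1,\rho(p)S_2)$. So (9) proves (ii) at time $t$.

**Closing the induction.** If both points choose the same action $i$, we use (6) and evaluate the terms in $g$ at $(xS_i,yS_i)$.

- If both choose 1, then $E_1[f]=\beta_1C_1+\alpha_1E_1[g]\ge0$. By (5), $E_2[g]\ge-\delta$, so
$$E[f]=BC_1+\alpha_1E[g]+\beta_1E_2[g]\ge BC_1-\beta_1\delta\ge BC_2 .$$
- If both choose 2, then $E_1[f]=\beta_1C_2+E_1[g]\ge0$, and
$$E[f]=BC_2+\alpha_2E[g]+\beta_2E_1[g]\ge BC_2 .$$
- If the actions differ, (7) gives $E_1[f]\ge C_1-\alpha_1C_2\ge0$ and $E[f]\ge\beta_2C_1+\beta_1C_2\ge BC_2$.

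This proves (8) and Theorem 3. ∎

## 4. Proof of Theorem 1

The statement is invariant under exchanging the sites. If $\Delta\ge0$, label the sites so that $C_1\ge C_2$ and apply Theorem 3(ii) with $M_t=\gamma P$.

Now let $\Delta<0$. By Lemma 6(3), we may assume $a,b,\alpha_1,\alpha_2\in(0,1)$. Every search after the first then succeeds with probability bounded away from zero. So the cost vectors $J(w)$ are bounded uniformly in $w$.

Let $m(w)=J(w)_1-J(w)_2$ be the slope of $p\mapsto\rho(p)J(w)$. Let $F_i(p)$ be the belief of $\rho(p)A_i$. If the word $iu$ is optimal at $p$, then $u$ is optimal at $F_i(p)$. Put
$$k_i=\gamma\beta_iC_{\min},\qquad \tau_i=\operatorname{tr}A_i>0,\qquad d_i=-\det A_i=\gamma^2\alpha_i|\Delta|\in(0,1).$$
We use four facts.

**(F1)** If $w$ is optimal at $p$ and $w'$ is optimal at $p'>p$, then $m(w')\le m(w)$. This follows by adding the two optimality inequalities.

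**(F2)** Since $J(iw)=C_i\mathbf 1+A_iJ(w)$ and $J(w)\ge C_{\min}\mathbf 1$,
$$m(1w)\le\gamma\Delta\, m(w)-k_1,\qquad m(2w)\ge\gamma\Delta\, m(w)+k_2 .$$

**(F3)** The Cayley–Hamilton identity $A_i^2=\tau_iA_i+d_i\,\mathrm{Id}$ gives
$$m(11w)=\tau_1m(1w)+d_1m(w)-\gamma\beta_1C_1,\qquad m(22w)=\tau_2m(2w)+d_2m(w)+\gamma\beta_2C_2 .$$

**(F4)** If $F_i(p)\ne p$, then $F_i^2(p)$ lies strictly between $p$ and $F_i(p)$. Indeed, by the same identity, $\rho(p)A_i^2$ is a positive combination of $\rho(p)A_i$ and $\rho(p)$.

Each $F_i$ is strictly decreasing, so it is injective and has exactly one fixed point. Call $p$ *regular* if no finite composition of $F_1$ and $F_2$, including the empty one, maps it to either fixed point. All but countably many beliefs are regular, and both maps preserve regularity.

**Step 1.** *At a regular belief, an optimal word starting with 1 has negative slope, and one starting with 2 has positive slope.*

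Suppose that $1u$ is optimal at a regular $p$ and $m(1u)\ge0$. Since $-1\le\gamma\Delta<0$, (F2) gives
$$m(u)\le-m(1u)-k_1<0 .$$
By (F1) and regularity, $F_1(p)>p$. Hence $F_1^2(p)>p$ by (F4).

If $u=1v$, then (F3) gives $0\le m(1u)<d_1m(v)$, so $m(v)>m(1u)$. This contradicts (F1), because $v$ is optimal at $F_1^2(p)>p$. Therefore $u$ starts with 2. It then violates the claim at the regular belief $F_1(p)$, and $|m(u)|\ge|m(1u)|+k_1$.

The same argument applies with the sites exchanged. So each violation produces another whose absolute slope is larger by at least $\min(k_1,k_2)>0$. This contradicts the boundedness of the slopes.

**Step 2.** *At a regular belief, an optimal word $1u$ has $m(1u)\le-k_1$, and an optimal word $2u$ has $m(2u)\ge k_2$.*

By symmetry, consider $1u$, optimal at $p$. If $u$ starts with 2, then $m(u)>0$ and (F2) applies. If $u=1v$, the optimal words $1u$ at $p$ and $u$ at $F_1(p)$ both have negative slope. By (F4) and (F1), $m(v)<0$, and (F3) applies.

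**Step 3.** The functions $Q_i(p)$ are minima of affine functions with bounded slopes, so they are Lipschitz. It suffices to prove $D'(p)\le-\kappa$ at each regular $p$ where both are differentiable.

Let $u$ be optimal at $F_1(p)$ and let $u'$ be optimal at $F_2(p)$. Then $D'(p)=m(1u)-m(2u')$. By symmetry, assume that $2u'$ is optimal at $p$, so that $m(2u')\ge k_2$.

If $u$ starts with 2, then Step 1 and (F2) give $m(1u)\le-k_1$. Hence $D'(p)\le-k_1-k_2\le-\kappa$.

If $u=1v$, then $m(u)<0<m(2u')$. As in Step 1, this gives $F_1(p)>p$ and $F_1^2(p)>p$, so $m(v)\le m(2u')$. By (F3), $m(1u)\le d_1m(2u')-k_1$. Therefore
$$D'(p)\le-k_1-(1-d_1)k_2=-\gamma C_{\min}\big(\beta_1+\beta_2-\gamma^2|\Delta|\alpha_1\beta_2\big)\le-\kappa .$$

Finally, (H) gives $\gamma^2\max(\alpha_1\beta_2,\alpha_2\beta_1)<\beta_1+\beta_2$, so $\kappa>0$. The statement about optimal policies follows from Lemma 6(2). ∎

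## 5. Proof of Theorem 2

Fix $z\in(0,1)$ and write $U_j=U_j^z$. For $p\in[0,1]$, put
$$G_1(p)=1+U_1(\rho(p)A_1)-U_1(\rho(p)A_2),\qquad G_2(p)=1+U_2(\rho(p)A_2)-U_2(\rho(p)A_1).$$
Formula (2) reads $I(z)=G_2(z)/G_1(z)$. The main task is to exclude $G_1(z)=0$. We do so by combining the rate in Theorem 1 with the following lemma.

**Lemma 8.** *If $G_1(z)=0$, there is a constant $K'$ such that $|G_1(p)|\le K'|p-z|$ for all $p\in[0,1]$.*

*Proof.* By (1), $0\le U_1(x)\le K|x|$ with $K=1/(1-\theta)$. So $G_1$ is bounded, and it suffices to treat $p\neq z$ close to $z$.

Let $X$ be the closed interval with endpoints $p$ and $z$, and put $\varepsilon=\frac12\min(z,1-z)$. Take $p$ so close to $z$ that $X\subset[\varepsilon,1-\varepsilon]$ and the odds vary on $X$ by a factor less than $L=1/(\alpha_1\alpha_2)\in(1,\infty]$.

Let $\varphi(x)=(1-z)x_1-zx_2$. Say that letter 1 is *allowed* at $x$ if $\varphi(x)\ge0$, and that letter 2 is allowed if $\varphi(x)\le0$. For every allowed letter $j$,
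$$U_1(x)=\mathbb 1_{\{j=1\}}\,|x|+U_1(xA_j),\qquad |xA_j|\le\theta|x| . \tag{10}$$
The identity follows from the definition of $U_1$, except when the belief is $z$ and $j=2$. In that case it is exactly the hypothesis $G_1(z)=0$.

Fix $i\in\{1,2\}$. For each $n$ we divide $X$ into closed intervals with disjoint interiors, labelled by distinct words $u$ of length $n$. For every $s$ in the interval labelled $u$, the letters of $u$ will be successively allowed from $\rho(s)A_i$.

Start with $X$ and the empty word. Write $A_u$ for the product of the matrices along $u$. To pass from $n$ to $n+1$, consider the affine function $s\mapsto\varphi(\rho(s)A_iA_u)$ on each interval. Split the interval at the zero if this function takes both strict signs. Then append an allowed letter on each piece.

*At most one interval splits at each step.* Suppose that intervals labelled $u\ne u'$ split at interior points $s\ne s'$. A singular nonnegative matrix maps the quadrant into a single ray, where $\varphi$ cannot take both signs. Hence $A_iA_u$ and $A_iA_{u'}$ are invertible. Each letter occurs in $u$ or $u'$, so $A_1$ and $A_2$ are invertible and $L<\infty$.

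Follow $\rho(s)A_i$ along $u$ and $\rho(s')A_i$ along $u'$. Let $\omega$ be the ratio of the larger odds to the smaller. Initially $1<\omega<L$, by Lemma 7, and a common letter preserves this. If the letters differ, the vector with larger odds uses 1 and the other uses 2. The searches then replace $\omega$ by $L/\omega\in(1,L)$, and the movement keeps the ratio in $(1,L)$. So the two beliefs never coincide. But both equal $z$ after $n$ steps, a contradiction.

There are therefore at most $n+1$ intervals at stage $n$. On the interval labelled $u$, iterating (10) gives
$$U_1(\rho(s)A_i)=\rho(s)\ell_u+U_1(\rho(s)A_iA_u),$$
where $\ell_u$ is a nonnegative column vector. The last term lies in $[0,K\theta^n]$. Since $\rho(s)\ell_u\le K$, the entries of $\ell_u$ lie in $[0,K/\varepsilon]$. Summing the increments over the intervals gives
$$|U_1(\rho(p)A_i)-U_1(\rho(z)A_i)|\le (K/\varepsilon)|p-z|+(n+1)K\theta^n .$$
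Let $n\to\infty$ and add the bounds for $i=1,2$. ∎

Now normalise the costs to $(C_1,C_2)=(c,1)$, and write $V_c$ and $D_c$ for the value and the action difference.

**Step 1.** *$D_c(z)>0$ for all large $c$, and $D_c(z)<0$ for all small $c>0$.*

By symmetry it suffices to treat large $c$. If $\gamma<1$, always searching site 2 costs at most $1/(1-\gamma)$. If $\gamma=1$ and $a<1$, it costs at most $2/((1-a)\beta_2)$, because each pair of searches succeeds with probability at least $(1-a)\beta_2$. In both cases $Q_2$ is bounded independently of $c$, while $Q_1\ge c$.

If $\gamma=a=1$, then $V_c(1,0)\le c/\beta_1$, so
$$D_c(1,0)=c-1-\beta_1V_c(1,0)\ge-1 .$$
Here $\Delta=b\ge0$. For $c\ge1$, Theorem 3(i) gives $D_c(z)\ge-z+c\beta_2(1-z)$, which is positive for large $c$.

By continuity, $T=\{c>0:D_c(z)=0\}$ is therefore nonempty and compact. For $c\in T$, Theorem 1 and Lemma 6(2) show that the $z$-rule is optimal. Hence
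$$V_c=cU_1+U_2,\qquad D_c=cG_1-G_2\qquad(c\in T). \tag{11}$$

**Step 2.** *$G_1(z)\ne0$.*

Suppose otherwise, and let $c_0=\max T$. With $K'$ from Lemma 8, choose $c>c_0$ such that $(c-c_0)K'<\kappa$, where $\kappa$ is the constant of Theorem 1 for $c_0$. Then
$$cG_1-G_2=D_{c_0}+(c-c_0)G_1$$
is positive for $p<z$, zero at $z$, and negative for $p>z$.

Let $\Psi=cU_1+U_2$ be the cost of the $z$-rule under the costs $(c,1)$. These signs say that
$$\Psi(x)=\min_i\{C_i|x|+\Psi(xA_i)\}.$$
Iterate the resulting inequality along an optimal word. The mass tends to zero and $\Psi(x)=O(|x|)$, so $\Psi\le V_c$. Since $\Psi$ is the cost of a policy, $\Psi=V_c$. Thus $D_c(z)=cG_1(z)-G_2(z)=0$, contradicting the maximality of $c_0$.

**Step 3.** By (11) and Step 2, $T=\{I(z)\}$, and in particular $I(z)>0$. By Step 1 and continuity, $D_c(z)$ has the sign of $c-I(z)$. This holds for every $z\in(0,1)$.

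Let $z<z'$. For $c=I(z)$, Theorem 1 gives $D_c(z')<0$, so $I(z')>I(z)$. If $I(z)<c<I(z')$, then $D_c(z)>0>D_c(z')$. So $D_c$ vanishes at an intermediate belief, where $I$ equals $c$. The increasing function $I$ therefore has no jumps and is continuous. ∎

**The motionless target.** Let $P=\mathrm{Id}$ and $\alpha_1,\alpha_2<1$. From belief $z$, the $z$-rule follows a forced search of either site by a search of the other, and $A_1A_2=A_2A_1$. For $\gamma=1$ this gives $G_1(z)=\beta_2(1-z)$ and $G_2(z)=\beta_1z$, which is Blackwell's rule.

For any $\gamma$ and $C_1=C_2=C$, we have $D(0)>0>D(1)$, so the threshold is interior. Near it, the same cancellation gives $D(p)=\gamma C(\beta_2(1-p)-\beta_1p)$. This has slope exactly $-\kappa$.

## 6. Proof of Corollary 4

If $\lambda<0$, always activating maximises the expected net reward in every period, and passivity is strictly worse. If $\lambda\ge1$, passivity is optimal everywhere.

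Let $\lambda\ge0$, and put $\alpha_1=1-\beta$ and $\alpha_2=1$. Let $\Phi$ be the optimal net reward, extended homogeneously to $x\ge0$. After a success the next belief is $a$. So, with $R=R(\lambda)=1+\gamma\Phi(\rho(a))$,
$$\Phi(x)=\max\big\{\beta x_1R-\lambda|x|+\Phi(xA_1),\ \ \Phi(xA_2)\big\}.$$
We have $|xA_1|=\gamma(|x|-\beta x_1)$ and $|xA_2|=\gamma|x|$. Substitution shows that $R|x|/\gamma-\Phi(x)$ satisfies the Bellman equation of the search problem with
$$C_2=(1-\gamma)R/\gamma,\qquad C_1=C_2+\lambda .$$
Activation corresponds to site 1. Because $\gamma<1$, the Bellman operator is a contraction, so this function is $V$. The advantage of passivity over activation is therefore $D(p)$. Since $R\ge1$, (H) holds, and Theorem 1 gives the threshold property.

The function $R$ is continuous and nonincreasing in $\lambda$. Hence
$$c(\lambda)=\frac{C_1}{C_2}=1+\frac{\gamma\lambda}{(1-\gamma)R(\lambda)}$$
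increases strictly and continuously from 1 to $\infty$. Also $D(0)=\lambda$. Taking $\lambda=0$ in Theorems 1 and 2 shows that $I>1$ on $(0,1)$.

By Theorem 2, passivity is optimal at $p\in(0,1)$ exactly when $\lambda\ge\lambda^*(p):=c^{-1}(I(p))$. The function $\lambda^*$ is continuous and strictly increasing.

At $p=0$, passivity is optimal exactly when $\lambda\ge0$. At $p=1$, by Theorem 1, it is optimal exactly when $D>0$ on $(0,1)$, that is, when $\lambda>\lambda^*(p)$ for all $p\in(0,1)$. All these conditions are monotone in $\lambda$. ∎

## 7. Proof of Proposition 5

**(i)** Take $\alpha_1=0$, $\alpha_2=\frac12$, $C_1=3.01$ and $C_2=1$. Let $M_1$ exchange the two sites, and let $M_t=\mathrm{Id}$ for $t\ge2$.

From time 2 onwards, a second search of site 1 is useless. If there is mass at site 1, one such search is necessary. Letting $k$ be the number of searches that precede it, we get
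$$V_2(0,y_2)=2y_2,\qquad V_2(y)=\min_{k\ge0}\big\{y_1(k+C_1)+y_2(2+2^{-k}C_1)\big\}\quad(y_1>0).$$
At time 1,
$$Q_1(x)=C_1(x_1+2x_2),\qquad Q_2(x)=|x|+V_2(x_2/2,\,x_1).$$
These formulas give the following values.

| $x$ | belief | $Q_1$ | $Q_2$ | unique optimal site |
|---|---|---|---|---|
| $(0,1)$ | $0$ | $6.02$ | $2.505$ | 2 |
| $(128,2)$ | $64/65$ | $397.32$ | $398.515$ | 1 |
| $(1,0)$ | $1$ | $3.01$ | $3$ | 2 |

In the middle row, $Q_2=389.01+\min_k(k+385.28\cdot2^{-k})$, and the minimum is at $k=8$. So no threshold rule is optimal.

**(ii)** Take no discounting, perfect detection, and costs $(C_1,C_2,C_3)=(2.01,\,1,\,1.25)$. The target moves from site 1 to site 2 and stays at site 2. From site 3 it moves to site 1 or stays, each with probability $\frac12$.

At $x=(1,0,0)$, searching site 2 twice costs $2<C_1$, so site 1 is not optimal.

At $x=(14,0,1)$, the sequence $1,3,2$ finds the target at cost $30.15+1.25+0.5=31.9$. Every other first search is worse:

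- Starting with site 3 costs at least $18.75+14=32.75$.
- Starting with site 2 and then a different site costs at least $15+18.75=33.75$.
- Starting with $2,2$ costs at least $30+V(y)$, where $y=(\frac14,\frac12,\frac14)$. The Bellman equation gives
$$V(y)\ge\min\{2.01,\ 1+\tfrac12V(y),\ 1.25+0.75\}.$$
Hence $V(y)\ge2$, and the total is at least $32$.

Thus site 1 is uniquely optimal at the belief $(\frac{14}{15},0,\frac1{15})$ and is not optimal at $(1,0,0)$. ∎

One time-homogeneous two-site case is not decided here: a finite horizon with $\Delta<0$ and $(C_1-C_2)(\alpha_1-\alpha_2)<0$.
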